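\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PN}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\KR}{{\mathbb R}}
\newcommand{\KZ}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{abs}[equation]{}

\begin{document}

\title[Twisted tangent bundles and projective uniformization]{Twisted tangent bundles, ball quotients and projective uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
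\subjclass[2020]{14J60; 32Q30; 53B10; 14K10}

\begin{abstract}
Projective space can be recognized from the behaviour of its tangent bundle on curves. We prove that the same is true for ball quotients. If the tangent bundle of a projective $m$--fold $M$ becomes nef after twisting by an ample class $A$, then $K_M.A^{m-1}\le\frac{m+1}{2}A^m$. Equality occurs only for ball quotients, and near equality forces near equality in the Miyaoka--Yau inequality. Combined with the recent abundance theorem, this gives a numerical criterion for projective uniformization: a finite \'etale cover of $M$ carries a holomorphic projective structure if and only if $T_M\otimes K_M^{2/(m+1)}$ or its dual is nef.
\end{abstract}

\maketitle

\section*{Introduction}

A compact complex manifold $M_m$ has a {\em projective uniformization} if its universal covering space is an open subset of $\PN_m$ on which $\pi_1(M)$ acts by projective transformations. Every compact Riemann surface has one. In higher dimensions the projective manifolds with this property are known, by work of Kobayashi and Ochiai in the K\"ahler--Einstein case (\cite{KO}) and of Jahnke and Radloff in general (\cite{JR}):

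\begin{theorem}\label{known}
On a projective manifold $M_m$, $m\ge2$, the following are equivalent:
\begin{enumerate}
\item A finite \'etale cover of $M$ carries a holomorphic projective structure, i.e., a flat holomorphic normal projective connection.
\item $M$ is $\PN_m$, a finite \'etale quotient of an abelian variety, a ball quotient, or a finite \'etale quotient of a Kuga family.
\end{enumerate}
\end{theorem}

\noindent In this article a {\em Kuga family} is an abelian group scheme $f:M\to C$ over a compact curve of genus at least two which attains the Arakelov bound, $2\deg f_*\Omega^1_{M/C}=(m-1)\deg K_C$. By Viehweg and Zuo these are modular families over quaternionic Shimura curves (\cite{VZ}).

One would like to detect these manifolds without being given a connection. Chern classes do this when additional structure is present. If $(M,\omega)$ is K\"ahler--Einstein, then
\begin{equation}\label{MY}
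\big(2(m+1)c_2(M)-mc_1^2(M)\big).\,\omega^{m-2}\ge0,
\end{equation}
and equality singles out the first three cases (\cite{CO}, \cite{Yau}). If $M$ is an abelian group scheme over a curve, the Arakelov equality singles out the fourth.

For $\PN_m$ there is a criterion of a different kind. Mori proved that $\PN_m$ is the only manifold with ample tangent bundle (\cite{Mori}). Cho, Miyaoka and Shepherd-Barron proved that it is the only uniruled manifold with $-K_M.C\ge m+1$ for all rational curves (\cite{CMSB}). Both proofs rest on rational curves, and none of the other manifolds in \ref{known} contains one. We show that a criterion of this kind nevertheless exists for the whole list. It involves a single $\KQ$--twisted bundle,
\[\sT_M:=T_M\big\langle\tfrac{2}{m+1}K_M\big\rangle ,\]
which is trivial on every Riemann surface.

\begin{theorem}\label{main}
On a projective manifold $M_m$, $m\ge2$, the following are equivalent:
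\begin{enumerate}
\item A finite \'etale cover of $M$ carries a holomorphic projective structure.
\item $\sT_M$ or its dual is nef.
\end{enumerate}
More precisely, $\sT_M$ is nef if and only if $M$ is a ball quotient or a finite \'etale quotient of an abelian variety or of a Kuga family.
\end{theorem}

The case where the dual is nef follows quickly from \cite{CMSB}. The new part is the last sentence. It comes from a sharp inequality which holds on all polarized manifolds.

\begin{theorem}\label{ineq}
Let $M_m$ be a projective manifold and $A$ an ample $\KQ$--divisor such that $T_M\langle A\rangle$ is nef.
\begin{enumerate}
\item Every subsheaf $G\subset\Omega^1_M$ of rank $q$ satisfies $c_1(G).A^{m-1}\le\frac{q(q+1)}{m+q}A^m$. In particular
\[K_M.A^{m-1}=(1-\varepsilon)\,\frac{m+1}{2}\,A^m\quad\mbox{with }\varepsilon\ge0.\]
\item $\varepsilon=0$ if and only if $M$ is a ball quotient and $A\equiv\frac2{m+1}K_M$.
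\item If $m\ge2$ and $\varepsilon<\frac1{2m-1}$, then
\[0\le\big(2(m+1)c_2(M)-mc_1^2(M)\big).A^{m-2}\le C_m\,\varepsilon\,A^m,\]
where $C_m$ depends only on $m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{curves}
Let $K_M$ be ample. Then $M$ is a ball quotient if and only if
\[\deg L\le\tfrac2{m+1}\deg\nu^*K_M\]
for all maps $\nu:C\to M$ from a smooth compact curve and all line bundles $L\subset\nu^*\Omega^1_M$. There is no $M$ with ample $K_M$ for which this holds with a smaller constant.
\end{corollary}

Taking determinants in \ref{ineq} only gives $K_M.A^{m-1}\le mA^m$. The constant $\frac{m+1}2$ is familiar from differential geometry. If a K\"ahler metric in the class $A$ makes $T_M\langle A\rangle$ Griffiths semipositive, then $\varepsilon\ge0$ follows from Berger's formula for the average of the holomorphic sectional curvature (\cite{Be}). That formula uses the symmetries of the K\"ahler curvature tensor, and nefness provides no such metric.

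For surfaces the first part of \ref{curves} is elementary, because the second Segre number of $\sT_M$ is $\frac13c_1^2-c_2$. For $m>2$ the second Segre class of $\sT_M$ is strictly positive on ball quotients and this argument fails. The closest earlier result that we know in higher dimensions is again due to Jahnke and Radloff (\cite{JR2}). It concerns a smaller twist: for $m\ge2$, $T_M\langle\frac1mK_M\rangle$ is nef only on \'etale quotients of abelian varieties.

To prove \ref{ineq} we study the volume of Simpson's Higgs bundle $\sO_M\oplus T_M$ (\cite{Si}) as a function of the twist. The summand $\sO_M$ gives an upper bound for the derivative of this function. A lower bound would follow from the Brunn--Minkowski inequality if the bundle were semistable in the ordinary sense, which in general it is not. Modulo $p$, however, the obstruction to lifting Frobenius defines an extension of $\sO_M$ by $F^*T_M$. Up to scaling, this extension has the same volume function, and it is almost semistable if the Higgs bundle is semistable. It is an instance of the inverse Cartier transform of Ogus and Vologodsky (\cite{OV}). The idea of using this transform to obtain Chern class inequalities is Langer's (\cite{La}).

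The proof of \ref{ineq} occupies sections \ref{secQ} to \ref{secB}, and \ref{main} is proved in section \ref{secA}. When $K_M$ is nef, but neither big nor numerically trivial, the proof of \ref{main} uses the abundance theorem. In dimension greater than three this is so far available in preprint form (\cite{OAI}, \cite{HJL}). All other cases, as well as \ref{ineq} and \ref{curves}, are independent of it.

\

\noindent{\bf Notations.} Manifolds are connected, and complex unless stated otherwise. Line bundles are written additively when convenient, and $\equiv$ is numerical equivalence. Pull backs of divisors are often denoted by the same letter. $\PN(E)$ is the bundle of rank one quotients of $E$ and $\xi$ its tautological class. The Segre classes $s_k(E)$ are the direct images of $\xi^{\rk E-1+k}$, so $s_1=c_1$ and $s_2=c_1^2-c_2$. For an ample $\KQ$--divisor $A$ on an $m$--fold we put $\deg_AG=c_1(G).A^{m-1}/A^m$.

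\section{Twisted bundles and minimal quotients}\label{secQ}

\begin{abs}\label{nef}{\bf Nefness.}
Let $E$ be a vector bundle and $D$ a $\KQ$--divisor on a projective variety over an algebraically closed field. The twist $E\langle D\rangle$ is {\em nef} or {\em ample} if $\xi+D$ is so on $\PN(E)$ (\cite{Laz}, 6.2). Its dual is $E^*\langle-D\rangle$. Nefness means $\deg L+\deg\nu^*D\ge0$ for every quotient line bundle $L$ of every pull back $\nu^*E$ to a smooth projective curve. Hence it passes to quotients, extensions and pull backs, and it can be tested on a finite cover. Moreover $E\langle D\rangle$ is ample if and only if $E\langle D-B\rangle$ is nef for some ample $\KQ$--divisor $B$. So ampleness passes to extensions and finite pull backs. All this holds in any characteristic.
\end{abs}

\begin{example}\label{KE}
1.) On $\PN_m$ the dual of $\sT_M$ is $\Omega^1(2)$, which is spanned. On an abelian variety $\sT_M$ is trivial.

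2.) A ball quotient has a K\"ahler metric with curvature $R(u,\bar u,v,\bar v)=-|u|^2|v|^2-|\langle u,v\rangle|^2$. The curvature of $K_M$ in the direction $u$ is $(m+1)|u|^2$. So the curvature of $\sT_M$ is $|u|^2|v|^2-|\langle u,v\rangle|^2\ge0$, and $\sT_M$ is nef.
\end{example}

From now until the end of section \ref{secB}, $M$ and $A$ are as in \ref{ineq}.

\begin{abs}\label{minq}{\bf Minimal quotients.}
For a torsion free quotient $Q$ of $T_M$ let
\[\lambda(Q)=\frac{\deg_AQ}{\rk Q+1}\]
be the slope of $\sO_M\oplus Q$. Call $Q$ {\em minimal} if $\lambda(Q')\ge\lambda(Q)$ for all torsion free quotients $Q'$ of $Q$, including $Q'=0$. The values of $\lambda$ are bounded below and form a discrete set. Hence every torsion free quotient $Q_0$ of $T_M$ has a minimal quotient $Q$ with $\lambda(Q)\le\lambda(Q_0)$.

Fix a minimal $Q$ of rank $q\ge1$ and write $\lambda=\lambda(Q)\le0$. A saturated subsheaf $G\subset Q$ of rank $r$ satisfies
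\begin{equation}\label{subs}
\deg_AG=\deg_AQ-\deg_AQ/G\le(q+1)\lambda-(q-r+1)\lambda=r\lambda.
\end{equation}
Choose a birational morphism $\sigma:Y\to M$ from a projective manifold such that $V=\sigma^*Q/\mbox{torsion}$ is locally free, and such that $\sigma$ is an isomorphism over the locus where $Q$ is locally free. Then $V\langle A\rangle$ is nef. Let
\[\phi:T_Y\longrightarrow\sigma^*T_M\longrightarrow V\]
be the natural map.

Take a large multiple $H=aA$ which is very ample, and general $D_1,\dots,D_{m-1}\in|H|$. Put $Y_i=\sigma^{-1}(D_1\cap\dots\cap D_i)$, $Y_0=Y$ and $C=Y_{m-1}$. By Bertini the $Y_i$ are smooth and irreducible. Since $Q$ is locally free in codimension one, $\sigma$ is an isomorphism near $C$ and $\phi$ is onto along $C$. Put
\[\ell=\lambda\cdot(A.C)\le0.\]
\end{abs}

\begin{lemma}\label{oncurve}
Let $G\subset V|_C$ be a subbundle of rank $r$. Then $\deg G\le r\ell$. If $\phi(T_C)\subset G$, then $\deg G\le(r+1)\ell$.
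\end{lemma}

\begin{proof}
By the restriction theorem (\cite{Fl}), for $a\gg0$ the Harder--Narasimhan filtration of $Q$ restricts to that of $V|_C$. So the first claim follows from (\ref{subs}). In the second case $V|_C/G$ is a quotient of the normal bundle of $C$, which is spanned. Therefore $\deg G\le\deg V|_C=(q+1)\ell\le(r+1)\ell$.
\end{proof}

Consider the volume polynomial of $\PN(\sO_Y\oplus V)$, normalized to be monic:
\begin{equation}\label{Phi}
\Phi(s)=\frac{\big(\xi+(1+s)A\big)^{m+q}}{\binom{m+q}{m}A^m}.
\end{equation}
Let $\Sigma=\{y\in\KR_{\ge0}^q\mid\sum y_i\le1\}$. The symbol $\int$ will denote the mean value over $\Sigma$. The aim of the next two sections is

\begin{proposition}\label{key}
Put $\mu=1+\lambda$. There is a concave function $\rho$ on the interior of $\Sigma$, with values in $[0,\mu]$, such that
\[\Phi(0)=\int\rho^m\qquad\mbox{and}\qquad\int(\rho+s)^m\le\Phi(s)\le(\mu+s)^m\quad\mbox{for all }s\ge0.\]
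\end{proposition}

\section{The Frobenius extension}\label{secF}

\begin{abs}\label{red}{\bf Reduction modulo $p$.}
Fix an ample divisor $B$ on $Y$. For rational $\delta>0$ put $A_\delta=A+\delta B$. Then $(\sO_Y\oplus V)\langle A_\delta\rangle$ is ample. Spread out all data over a finitely generated subring $R\subset\KC$ which is smooth over $\KZ$. Ampleness and semistability are open conditions. After localizing $R$, in a way which depends on $\delta$, we may therefore assume the following on all geometric fibers: the $Y_i$ are smooth and irreducible, $H$ is spanned, $\phi$ is onto along $C$, $(\sO_Y\oplus V)\langle A_\delta\rangle$ is ample, and the first claim of \ref{oncurve} holds. The second claim then holds by the same proof.

For every large prime $p$ there is a homomorphism $R\to k$ to an uncountable algebraically closed field of characteristic $p$. As $R$ is smooth, it lifts to the ring $W_2(k)$ of Witt vectors of length two. We now work over $k$ and keep the notation. The pair $C\subset Y$ comes with a smooth lifting $\tilde C\subset\tilde Y$ to $W_2(k)$. Intersection numbers and the genus $g$ of $C$ are unchanged.
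\end{abs}

\begin{abs}{\bf Construction.}
We follow Deligne--Illusie (\cite{DI}) and the explicit form of \cite{OV} given in \cite{LSZ}. Let $F$ be the absolute Frobenius. Cover $\tilde Y$ by open sets $U_\alpha$ with \'etale coordinates $t_1,\dots,t_m$, such that $\tilde C\cap U_\alpha$ is empty or given by $t_2=\dots=t_m=0$. Let $F_\alpha$ be the lifting of $F$ to $U_\alpha$ which is compatible with the Frobenius of $W_2(k)$ and sends $t_i$ to $t_i^p$. Then
\[F_\beta^*f-F_\alpha^*f=p\,\langle h_{\alpha\beta},F^*df\rangle\]
for a cocycle $h_{\alpha\beta}$ with values in $F^*T_Y$. Write $\phi$ also for $F^*\phi$. Gluing the bundles $F^*V\oplus\sO e_\alpha$ by $e_\beta=e_\alpha+\phi(h_{\alpha\beta})$ gives an extension
\begin{equation}\label{ext}
0\longrightarrow F^*V\longrightarrow\sH\longrightarrow\sO_Y\longrightarrow0.
\end{equation}
By \ref{nef}, $\sH\langle pA_\delta\rangle$ is ample. Its Segre classes are given by $s_j(\sH)=p^js_j(V)$.

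The $F_\alpha$ preserve $\tilde C$, so $h_{\alpha\beta}|_C$ has values in $F^*T_C$. On $C$ the map $\frac1pF_\alpha^*:F^*\Omega^1_C\to\Omega^1_C$ is the tensor
\[\zeta_\alpha=F^*\partial\otimes t^{p-1}dt,\qquad t=t_1,\quad\partial=\partial/\partial t.\]
Let $\nabla$ be the canonical connection on Frobenius pull backs. Evaluating on $F^*df$ shows $\zeta_\beta-\zeta_\alpha=\nabla h_{\alpha\beta}$. Hence the rule $\nabla e_\alpha=\phi(\zeta_\alpha)$ extends $\nabla$ from $F^*V|_C$ to a connection on $\sH|_C$. Since $\partial^p=0$ and $(p-1)!=-1$,
\begin{equation}\label{pcurv}
\nabla_\partial^p(e_\alpha+w)=-F^*(\phi(\partial))
\end{equation}
for every rational section $w$ of $F^*V|_C$.
\end{abs}

\begin{lemma}\label{sym}
Put $c=2g(q+1)+1$. If a line bundle $L$ on $C$ has a non zero map to $S^l\sH|_C$, $l\ge1$, then $\deg L\le l(p\ell+c)$.
\end{lemma}

\begin{proof}
We first show that every $\nabla$--invariant subbundle $\sG\ne0$ of $\sH|_C$ has slope at most $p\ell$. By Cartier descent, $\sG\cap F^*V|_C=F^*G$ for a subbundle $G\subset V|_C$, say of rank $r$. If $\sG=F^*G$, use the first claim of \ref{oncurve}. Otherwise $\sG$ has rank $r+1$ and has a rational section of the form $e_\alpha+w$. Then $\phi(T_C)\subset G$ by (\ref{pcurv}). As $\sG/F^*G\subset\sO_C$, the second claim of \ref{oncurve} gives $\deg\sG\le p\deg G\le(r+1)p\ell$.

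Now let $\sG$ be the first step of the Harder--Narasimhan filtration of $\sH|_C$ after which the slope drops by more than $2g$. Put $\sG=\sH|_C$ if there is no such step. The $\sO_C$--linear map $\sG\to(\sH|_C/\sG)\otimes\Omega^1_C$ induced by $\nabla$ vanishes for reasons of slope. So $\sG$ is invariant, and
\[\mu_{\max}(\sH|_C)\le p\ell+2gq.\]

Choose a line bundle $N$ with $p\ell+c-1\le\deg N\le p\ell+c$. All Harder--Narasimhan slopes of $\sH^*|_C\otimes N$ are at least $2g$, so this bundle is spanned by Serre duality. Thus $\sH|_C$ is a subbundle of a sum of copies of $N$. Then $S^l\sH|_C$ is a subbundle of a sum of copies of $N^{\otimes l}$, and the claim follows.
\end{proof}

Note that $c$ does not depend on $p$ or $\delta$.

\section{Okounkov bodies}\label{secO}

\begin{abs}{\bf Valuations and volumes.}
Let $X$ be a smooth projective variety of dimension $n$ over $k$, with a complete flag of smooth irreducible subvarieties $X\supset X_1\supset\dots\supset X_n$. A non zero section of a line bundle has a valuation $(v_1,\dots,v_n)$. Here $v_1$ is its order along $X_1$. One then divides by $v_1X_1$, restricts to $X_1$ and continues. The valuation is additive on products.

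For a big $\KQ$--divisor $D$, the {\em Okounkov body} $\Delta(D)\subset\KR^n$ is the closed convex hull of the vectors $v/l$, where $v$ runs through the valuations of sections of $lD$ and $l$ is sufficiently divisible. If $D$ is big and nef, then
\begin{equation}\label{LM}
\vol\Delta(D)=D^n/n!.
\end{equation}
This holds in any characteristic (\cite{LM}, Theorem A; see also \cite{KK}).
\end{abs}

\begin{abs}{\bf The flags.}
We remain in the situation of section \ref{secF}. Choose $x\in C$ and use the flag $Y\supset Y_1\supset\dots\supset C\supset\{x\}$ on $Y$. For $v\in\KR^m_{\ge0}$ put
\[|v|=(H.C)(v_1+\dots+v_{m-1})+v_m,\qquad S=\{v\in\KR^m_{\ge0}\mid|v|\le A.C\}.\]
A section of $lA$ with valuation $v$ leaves on $C$ a non zero section of a line bundle of degree $l\,A.C-|v|$. Hence $\Delta(A)\subset S$. The simplex $S$ has volume $(A.C)/(a^{m-1}m!)=A^m/m!$, so (\ref{LM}) gives
\[\Delta(A)=S.\]
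On $\PN(\sH)$ we use the preimage of the flag on $Y$, followed by a linear flag in the fiber $\PN_q$ over $x$. Let $\theta=\xi+pA_\delta$, an ample $\KQ$--divisor on $\PN(\sH)$, and put
\[\mu'=\mu+\frac{\delta\,B.C+c/p}{A.C}.\]
\end{abs}

\begin{lemma}\label{bodies}
We have $\{0\}\times\Sigma\subset\Delta(\theta)$. For rational $s\ge0$,
\[\Delta(\theta)+\big(psS\times\{0\}\big)\ \subset\ \Delta(\theta+psA)\ \subset\ p(\mu'+s)S\times\Sigma.\]
\end{lemma}

\begin{proof}
As $\theta$ is ample, for large and divisible $l$ every section of $\sO(l)$ on the fiber over $x$ extends to a section of $l\theta$. This proves the first claim. A section on $Y$ with valuation $v$ pulls back to a section with valuation $(v,0)$. Multiplying sections and using $\Delta(A)=S$ gives the left inclusion.

Take a section of $l(\theta+psA)$ with valuation $(v,w)\in\KR^m\times\KR^q$. Then $w$ is the valuation of a form of degree $l$ on $\PN_q$, so $w\in l\Sigma$. The first $m-1$ steps of the valuation, followed by division by $v_mx$, leave a non zero section of $S^l\sH|_C\otimes L^*$, where
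\[\deg L=|v|-lp\,(A_\delta+sA).C.\]
By \ref{sym}, $|v|\le lp\,(A_\delta+sA).C+l(p\ell+c)=lp(\mu'+s)\,A.C$. This is the right inclusion.
\end{proof}

\begin{proof}[Proof of \ref{key}]
Define $\Phi_\delta(s)$ as in (\ref{Phi}), with $\xi+A_\delta+sA$ in the numerator. Since $s_j(\sH)=p^js_j(\sO_Y\oplus V)$,
\[(\theta+psA)^{m+q}=p^m\,\tbinom{m+q}{m}A^m\,\Phi_\delta(s).\]
We have $\vol\Sigma=1/q!$, so (\ref{LM}) turns this into
\begin{equation}\label{volume}
\vol\Delta(\theta+psA)=p^m\,\Phi_\delta(s)\,\vol S\,\vol\Sigma.
\end{equation}
For $y\in\Sigma$ let $\Delta_y\subset\KR^m$ be the slice of $\Delta(\theta)$ over $y$. It is non empty by \ref{bodies}. Put
\[\rho'(y)=\frac1p\Big(\frac{\vol\Delta_y}{\vol S}\Big)^{1/m}.\]
This function is concave by the Brunn--Minkowski inequality, and $0\le\rho'\le\mu'$ by \ref{bodies}.

The slice of $\Delta(\theta+psA)$ over $y$ contains $\Delta_y+psS$ and is contained in $p(\mu'+s)S$. By Brunn--Minkowski again, its volume lies between $p^m(\rho'(y)+s)^m\vol S$ and $p^m(\mu'+s)^m\vol S$. Integrating over $y$ and using (\ref{volume}), we find for rational $s\ge0$
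\[\Phi_\delta(0)=\int\rho'^m,\qquad\int(\rho'+s)^m\le\Phi_\delta(s)\le(\mu'+s)^m.\]

Finally take $\delta_j\to0$, and for each $j$ a prime $p_j\ge j$ which is large enough for \ref{red}. Then $\mu'_j\to\mu$ and $\Phi_{\delta_j}\to\Phi$. The functions $\rho'_j$ are concave and uniformly bounded, so a subsequence converges pointwise on the interior of $\Sigma$ to a concave function $\rho$. By dominated convergence, and by continuity in $s$, $\rho$ has the required properties.
\end{proof}

\section{Ball quotients}\label{secB}

We return to characteristic zero. Proposition \ref{key} bounds $\Phi'(0)$ from below. The splitting of $\sO_Y\oplus V$, which is lost in (\ref{ext}), bounds it from above.

\begin{proposition}\label{slope}
The function $\rho$ in \ref{key} is not identically zero, and
\begin{equation}\label{moments}
m\int\rho^{m-1}\le(m+q)\int\rho^m.
\end{equation}
Every torsion free quotient $Q_0$ of $T_M$ of rank $r$ satisfies $\lambda(Q_0)\ge-\frac r{m+r}$.
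\end{proposition}

\begin{proof}
On $\PN(\sO_Y\oplus V)$ the classes $\eta=\xi+A$ and $A$ are nef. Their difference $\xi$ is the class of the effective divisor $\PN(V)$. Hence
\[\eta^{m+q}\ge\eta^{m+q-1}.A\ge\dots\ge\eta^q.A^m>0.\]
This shows $\Phi(0)>0$, so $\rho\ne0$, and it shows $\Phi'(0)\le(m+q)\Phi(0)$. The lower bound for $\Phi(s)$ in \ref{key} is an equality at $s=0$. Therefore $\Phi'(0)\ge m\int\rho^{m-1}$, which proves (\ref{moments}).

Since $\rho\le\mu$, (\ref{moments}) implies $m\le(m+q)\mu$, i.e., $\lambda(Q)\ge-\frac q{m+q}$. This bound thus holds for all minimal $Q$, the case $Q=0$ being trivial. Given $Q_0$, choose a minimal quotient $Q$ of it with $\lambda(Q)\le\lambda(Q_0)$. Its rank $q$ is at most $r$, and the last claim follows.
\end{proof}

To treat equality and near equality we need a remark on concave functions.

\begin{lemma}\label{concave}
Let $q=m$ and $0\le\varepsilon<\frac13$. Let $u\ne0$ be a concave function on the interior of $\Sigma$ with values in $[0,1]$, such that $\int u^{m-1}\le(1+\varepsilon)\int u^m$. Then $\int(1-u)\le12^m\varepsilon$.
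\end{lemma}

\begin{proof}
The assumption gives $\int u^{m-1}(1-u)\le\varepsilon$ and $\sup u\ge\frac1{1+\varepsilon}$. Choose $y_0$ with $u(y_0)>\frac34$. Parametrize each segment from $y_0$ to the boundary by $t\in[0,1)$. The volume element along the segment is proportional to $t^{m-1}dt$.

Suppose $u$ takes values below $\frac14$ on the segment. Let $t_1<t_2$ be the points where $u=\frac12$ and $u=\frac14$. As $u$ is concave and non negative, $t_1\ge\frac13$ and $1-t_2\le t_2-t_1$. Consequently
\[\vol\{u<\tfrac14\}\le3^{m-1}\vol\{\tfrac14\le u\le\tfrac12\}.\]
If $\chi$ is the characteristic function of $\{u\ge\frac14\}$, we get
\[\int(1-u)\le(2\cdot3^{m-1}+1)\int\chi\,(1-u)\le3^m4^{m-1}\int u^{m-1}(1-u).\qedhere\]
\end{proof}

\begin{proof}[Proof of \ref{ineq}]
1.) Let $Q_0$ be the image of $T_M\to G^*$. It has rank $q$, and by \ref{slope}
\[\deg_AG\le-\deg_AQ_0=-(q+1)\lambda(Q_0)\le\frac{q(q+1)}{m+q}.\]

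3.) Here $\lambda:=\lambda(T_M)=-\frac{1-\varepsilon}2$. By \ref{slope}, every torsion free quotient $Q$ of smaller rank satisfies
\[\lambda(Q)\ge-\frac{m-1}{2m-1}>\lambda.\]
So $T_M$ is minimal. The computation (\ref{subs}) shows moreover that all non zero subsheaves of $T_M$ have slope strictly less than $\lambda$.

Give $\sO_M\oplus T_M$ the Higgs field $\sO_M\to T_M\otimes\Omega^1_M$ defined by the identity. An invariant subsheaf is contained in $T_M$ or has full rank. So this Higgs bundle, which has slope $\lambda$, is stable. The Bogomolov inequality for stable Higgs bundles (\cite{Si}, Theorem 1 and Proposition 3.4) says
\[d:=\frac{\big(2(m+1)c_2(M)-mc_1^2(M)\big).A^{m-2}}{A^m}\ge0.\]
By the Hodge index theorem,
\[h:=(m+1)^2\lambda^2-\frac{c_1^2(M).A^{m-2}}{A^m}\ge0,\]
with equality only if $K_M$ is numerically proportional to $A$.

Apply \ref{key} with $Y=M$ and $V=T_M$, so that $\mu=\frac{1+\varepsilon}2$. By (\ref{moments}), $u=\rho/\mu$ satisfies the assumptions of \ref{concave}. For $0\le s\le1$ we obtain
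\[0\le(\mu+s)^m-\Phi(s)\le\int\big((\mu+s)^m-(\rho+s)^m\big)\le m\,2^{m-1}12^m\varepsilon.\]
All norms on the space of polynomials of degree at most $m$ are equivalent. So the coefficients of $(\mu+s)^m-\Phi(s)$, as a polynomial in $t=1+s$, are $O(\varepsilon)$, with a constant depending only on $m$. Now
\[(\mu+s)^m=(t+\lambda)^m,\qquad\Phi(s)=\sum_{j=0}^m\binom mj\frac{s_j(T_M).A^{m-j}}{\binom{m+j}jA^m}\,t^{m-j}.\]
The coefficient of $t^{m-2}$ gives
\[\frac{s_2(T_M).A^{m-2}}{A^m}=\binom{m+2}2\lambda^2+O(\varepsilon).\]
Since $2(m+1)c_2-mc_1^2=(m+2)c_1^2-2(m+1)s_2$, this reads
\begin{equation}\label{final}
d+(m+2)h=O(\varepsilon).
\end{equation}
Both summands are non negative, and 3.) is proved.

2.) If $A\equiv\frac2{m+1}K_M$, then clearly $\varepsilon=0$. Conversely let $\varepsilon=0$. If $m=1$, then $\deg K_M=\deg A>0$ and we are done. If $m\ge2$, then $d=h=0$ by (\ref{final}). Hence $K_M\equiv\frac{m+1}2A$ is ample, and $M$ is K\"ahler--Einstein (\cite{Au}, \cite{Yau}). As $d=0$, equality holds in (\ref{MY}), so $M$ is a ball quotient.
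\end{proof}

\begin{proof}[Proof of \ref{curves}]
By \ref{nef}, the condition with constant $t$ says that $T_M\langle tK_M\rangle$ is nef. It persists when $t$ is increased, so we may assume $t>0$. Now use \ref{KE} and \ref{ineq} with $A=tK_M$.
\end{proof}

\section{Abelian group schemes}\label{secA}

Let $f:M_m\to N_n$ be an abelian group scheme over a projective manifold, $0<n<m$. The bundle $E=f_*\Omega^1_{M/N}$ has rank $m-n$, and we have
\begin{equation}\label{tangent}
0\longrightarrow f^*E^*\longrightarrow T_M\longrightarrow f^*T_N\longrightarrow0,\qquad K_M=f^*(K_N+\det E).
\end{equation}
We need the Arakelov inequality (\cite{Fa}, \cite{VZ2}) for an arbitrary polarization. The argument is the usual one with Harder--Narasimhan filtrations, and we include it.

\begin{lemma}\label{arak}
Take slopes with respect to an ample $\KQ$--divisor on $N$. Let $b>0$ with $\mu_{\max}(\Omega^1_N)\le b$. Then $E$ has slope at most $b/2$. In the case of equality $E$ is semistable.
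\end{lemma}

\begin{proof}
The Kodaira--Spencer map $E\to E^*\otimes\Omega^1_N$ makes $E\oplus E^*$ a semistable Higgs bundle of degree zero (\cite{Si2}). Write $E_{\ge t}$ for the step of the Harder--Narasimhan filtration formed by the slopes $\ge t$, and likewise for $E^*$. Tensor products of semistable sheaves are semistable modulo torsion. So the induced map $E_{\ge t+b/2}\otimes T_N\to E^*/(E^*)_{\ge t-b/2}$ vanishes. Hence
\[W_t=E_{\ge t+b/2}\oplus(E^*)_{\ge t-b/2}\]
is a Higgs subsheaf, and $\deg W_t\le0$ for all $t\in\KR$.

Let $\mu_1,\dots,\mu_{m-n}$ be the Harder--Narasimhan slopes of $E$, with multiplicities. Those of $E^*$ are the $-\mu_i$. Integrating $\deg W_t$ over $t\in\KR$ gives $\sum\mu_i(2\mu_i-b)\le0$. The mean value $\bar\mu$ of the $\mu_i$ therefore satisfies
\[\bar\mu^2\le\frac1{m-n}\sum\mu_i^2\le\frac b2\,\bar\mu.\]
So $\bar\mu\le b/2$, and equality forces all $\mu_i$ to be equal.
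\end{proof}

\begin{proposition}\label{kuga}
Assume $K_N+\det E$ is ample. Then $\sT_M$ is nef if and only if $f$ is a Kuga family.
\end{proposition}

\begin{proof}
Put $A=\frac2{m+1}(K_N+\det E)$, so that $\sT_M=T_M\langle f^*A\rangle$. If this is nef, then so is $T_N\langle A\rangle$, by restricting (\ref{tangent}) to the zero section. By \ref{ineq}, a subsheaf of $\Omega^1_N$ of rank $q$ has slope at most $\frac{q+1}{n+q}\le\frac{n+1}{2n}$ with respect to $\deg_A$. By \ref{arak},
\[\frac{m+1}2=\deg_AK_N+\deg_AE\le\frac{n+1}2+(m-n)\,\frac{n+1}{4n}.\]
As $m>n$, this forces $n=1$, and then both estimates are equalities. So $\deg K_N=\deg A>0$ and $2\deg E=(m-1)\deg K_N$.

Conversely, let $f$ be a Kuga family. Then $A\equiv K_N$, and $E$ is semistable of slope $\frac12\deg K_N$ by \ref{arak}. A semistable bundle of non negative degree on a curve is nef. So $E^*\langle A\rangle$ and $T_N\langle A\rangle$ are nef, and $\sT_M$ is nef by (\ref{tangent}).
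\end{proof}

\begin{abs}\label{iitaka}{\bf The Iitaka fibration.}
Let $M$ be a projective manifold with $K_M$ nef. We will use three results.
\begin{itemize}
\item[(a)] $K_M$ is semiample, so that the Iitaka fibration is a morphism $f:M\to N$. For big $K_M$ this is the base point free theorem (\cite{KM}). In general it is the abundance theorem (\cite{OAI}; \cite{HJL}, Theorem 1.1).
\item[(b)] If $f$ contracts no rational curve, then $f$ is equidimensional (\cite{Ka}, Theorem 2).
\item[(c)] Suppose that $f$ is equidimensional and that $T_M$ is numerically flat, i.e., nef with $c_1\equiv0$, on all subvarieties contracted by $f$. Then the Iitaka fibration of some finite \'etale cover of $M$ is an abelian group scheme over a projective manifold (\cite{Ho}, Lemma 2.1 and the proof of Theorem 1.2).
\end{itemize}
\end{abs}

\begin{proof}[Proof of \ref{main}]
Condition 2.) is invariant under finite \'etale covers. By \ref{KE} and \ref{kuga}, the dual of $\sT_M$ is nef on $\PN_m$, and $\sT_M$ is nef on all other manifolds listed in \ref{known}. In particular 1.) implies 2.). For the converse note that
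\[c_1(\sT_M)=\tfrac{m-1}{m+1}K_M.\]

{\em 1.\ Case. $K_M\equiv0$.} Here 2.) says that $T_M$ is numerically flat, so $c_2(M)=0$ (\cite{DPS}). By \cite{Yau}, $M$ is a finite \'etale quotient of an abelian variety.

{\em 2.\ Case. $K_M\not\equiv0$ and the dual of $\sT_M$ is nef.} Then $-K_M$ is nef and not numerically trivial, so $M$ is uniruled (\cite{MM}). For a non constant map $\nu:\PN_1\to M$, the image of $\nu^*\Omega^1_M\to\Omega^1_{\PN_1}$ is a quotient of degree at most $-2$. By \ref{nef}, $-\deg\nu^*K_M\ge m+1$. Hence $M\simeq\PN_m$ by \cite{CMSB}.

{\em 3.\ Case. $K_M\not\equiv0$ and $\sT_M$ is nef.} Then $K_M$ is nef. Let $f$ be the Iitaka fibration from \ref{iitaka} (a). On a subvariety contracted by $f$ we have $K_M\equiv0$, so $T_M$ is numerically flat there. A numerically flat bundle on $\PN_1$ is trivial and cannot contain $T_{\PN_1}$. So $f$ contracts no rational curve, and it is equidimensional by (b).

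If $K_M$ is big, then $f$ is finite and $K_M$ is ample. By \ref{ineq} with $A=\frac2{m+1}K_M$, $M$ is a ball quotient.

If $K_M$ is not big, then by (c) we may assume that $f$ is an abelian group scheme with $0<\dim N<m$. A multiple of $K_M$ is the pull back of an ample divisor on $N$. Restriction to the zero section shows that $K_N+\det E$ is ample. By \ref{kuga}, $f$ is a Kuga family.

In each case 1.) follows from \ref{known}. The first and third cases also prove the last assertion of the theorem.
\end{proof}

We end by showing that the constant $\frac2{m+1}$ in \ref{main} cannot be increased.

\begin{example}
Let $M\to C$ be a Kuga family. Pull it back by a cover $\gamma:C'\to C$ with ramification divisor $R\ne0$, and call the result $M'\to C'$. Put $e=\deg\gamma^*K_C$ and $r=\deg R$. The bundle $\gamma^*E$ is semistable of slope $e/2$, and $\deg K_{C'}=e+r$. By (\ref{tangent}), $T_{M'}\langle tK_{M'}\rangle$ is nef if and only if
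\[t\ \ge\ \frac{e+r}{\frac{m+1}2\,e+r}.\]
The right hand side exceeds $\frac2{m+1}$, so no \'etale cover of $M'$ has a projective structure. Now take for $C'$ a double cover, branched in two points, of an \'etale cover of $C$ of large degree. Then $r=2$ and $e\to\infty$, and the right hand side tends to $\frac2{m+1}$.
\end{example}

\end{document}
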